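\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}
\usepackage{lmodern}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\haus{\mathcal{H}^{1}}
\def\eps{\varepsilon}
\def\geps{g_\varepsilon}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\dist}{dist}

\title[Barriers for crystalline evolutions]{Barriers for crystalline evolutions\\ in a layered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braides, Malusa and Novaga determined the effective motion of polyrectangles
driven by crystalline curvature in a finely layered two--phase medium. We give a
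simpler proof of their theorem, which needs no classification of calibrable
edges. Convergence follows by comparison with an explicit barrier, and existence
from a single differential inclusion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the limit as $\eps\to0$ of closed planar curves moving with
inward normal velocity
\begin{equation}\label{eqevol}
v=\kappa+g\left(\frac{x}{\eps}\right).
\end{equation}
Here $\kappa$ is the crystalline curvature whose Wulff shape is a square, and $g$
equals $\alpha<0$ and $\beta>0$ on alternate intervals of length $1/2$.

We refer to \cite{GP2} for a survey of crystalline flows. The general
well--posedness theories \cite{CMNP,GP1} assume a forcing term which is Lipschitz
in space, and so they do not apply to \eqref{eqevol}. The limit was found by
Braides, Malusa and Novaga \cite[Theorems 4.1 and 4.7]{BMN} for polygons with
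edges parallel to the axes. A horizontal edge feels the arithmetic mean of
$\kappa+g$. A vertical edge feels the harmonic mean, and it stops if $\kappa+g$
changes sign. A chessboard medium was later treated in \cite{MN}.

The difficulty is that horizontal edges break at the scale $\eps$. In \cite{BMN}
the edges which do not break, called calibrable, are classified through explicit
thresholds on their length and endpoints. The motion of a rectangle is then
followed in three regimes, including cycles of breaking and recomposition, and
the extension to polyrectangles is outlined.

We prove convergence without describing the solutions of \eqref{eqevol}. We
enlarge the limit evolution slightly, let its vertical edges oscillate, and fill
each concave corner with a rectangle of size $\eps$. No solution can cross the
resulting barrier, as one sees by integrating \eqref{eqevol} along a segment of
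contact. The same construction serves all polyrectangles and all regimes, and it
controls every solution, polygonal or not. For existence, we cut the horizontal
edges at every discontinuity of the forcing term and let a differential inclusion
decide which cuts open. A last, separate argument shows that these solutions live
for a macroscopic time. It is the only place where we need to know where an edge
breaks.

The result is Theorem \ref{t:main}. Two points of the statement in \cite{BMN}
have to be made precise, namely the meaning of Hausdorff closeness and the
interval of existence. Remarks \ref{r:haus} and \ref{r:neck} show that the most
liberal reading of either one makes the statement false. The uniqueness results
of \cite{BMN} and the evolution of more general sets are not considered here.

The tools have well--known origins. Comparison of crystalline polygons along
touching edges is due to Giga and Gurtin \cite{GG}. Correcting a strict
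supersolution of the limit problem is Evans' perturbed test function method
\cite{Ev}, and our corrector is the classical one for scalar ODEs (see
\cite{Pi,IM}). The corner rectangles are suggested by the small pinned steps
found in \cite{BMN}. Edges of zero length are inserted in \cite{MN} at breaking
points computed beforehand, and our equations for the heights are a forced
version of the total variation flow of step functions (see \cite{BF}).

\smallskip

Section \ref{s:sett} contains the definitions. In Section \ref{s:fixed} we prove
local existence and comparison for fixed $\eps$. In Section \ref{s:eff} we state
the theorem, build the barrier, and estimate the time of existence.

\section{Setting of the problem}\label{s:sett}

\subsection{Notation}

Points are written $\xi=(x,y)$, and distances in the plane are taken in the norm
$\max\{|x|,|y|\}$. For an open set $E$, let $\nu=(\nu_1,\nu_2)$ be the outer
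normal and $d_E$ the signed distance from $\partial E$, negative in $E$. We set
\[
[E]_r=\{d_E<r\},\qquad D(E,F)=\sup_{\R^2}|d_E-d_F|.
\]
Convergence for $D$ means Hausdorff convergence of both the sets and their
complements.

A {\em polyrectangle} is the interior of a simple closed polygon whose edges are
parallel to the axes. For an edge $L$ of length $\ell$, let $\chi_L=1,0,-1$ when
none, one or both of its endpoints are concave vertices. The {\em curvature} of
$L$ is $k_L=2\chi_L/\ell$, and $L$ is {\em curved} if $\chi_L\neq0$. Velocities
are counted positive inward.

If $P$ is a polyrectangle and $|r|$ is small, then $[P]_r$ is obtained by moving
every edge outward by $r$, and $d_{[P]_r}=d_P-r$. Thus, for small $r>0$, we have
$D(P,F)\le r$ if and only if $[P]_{-r}\subseteq F\subseteq[P]_r$.

\subsection{The oscillating forcing term}

Let $g(x)=\alpha$ if $\dist(x,\Z)\le1/4$ and $g(x)=\beta$ otherwise, so that $g$
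is even and lower semicontinuous. Put $\geps(x,y)=\geps(x)=g(x/\eps)$. The lines
where $\geps$ jumps are called {\em interfaces}. They divide the plane into
$\alpha$--strips and $\beta$--strips. We set $G_\eps=[\alpha,\beta]$ on the
interfaces, $G_\eps=\{\geps\}$ elsewhere, and
\[
m=\frac{\alpha+\beta}{2},\qquad b=\frac{\beta-\alpha}{2},\qquad
\gamma=\frac{b\eps}{4}.
\]
We denote by $\Gamma$ the $\eps$--periodic primitive of $\geps-m$ with range
$[-\gamma,\gamma]$. It has slopes $\pm b$, and its minima are the left ends of
the $\beta$--strips.

\subsection{Forced crystalline flows}

Let $E$ be one of the two open sets bounded by a Lipschitz Jordan curve. A
{\em Cahn--Hoffman field} is a Lipschitz map $n\colon\partial E\to[-1,1]^2$ such
that $n_i=\nu_i/|\nu_i|$ almost everywhere on $\{\nu_i\ne0\}$, for $i=1,2$. Its
tangential divergence is denoted by $\kappa$. Thus $\kappa=\partial_xn_1$ on
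horizontal segments and $\kappa=\partial_yn_2$ on vertical ones.

\begin{Definition}[Flow, variational flow]\label{d:flow}
A family of such sets $E(t)$, $t\in[0,T)$, is a {\em flow} if it is locally
Lipschitz in $t$ for the distance $D$ and, for almost every $t$, there is a
Cahn--Hoffman field such that $d(\xi,t)=d_{E(t)}(\xi)$ satisfies
\begin{equation}\label{f:law}
\partial_td\in\kappa+G_\eps\qquad\haus\text{--a.e. on }\partial E(t).
\end{equation}
The flow is {\em variational} if, on every maximal horizontal or vertical segment
$L\subseteq\partial E(t)$, this field minimizes $\int_L|\kappa+\geps|^2\,d\haus$
among the Cahn--Hoffman fields with the same values at the endpoints.
\end{Definition}

\begin{rk}
This is the notion of \cite[Section 2.3]{BMN}. Since velocities jump in time, the
equation is imposed for almost every $t$, as in \cite{MN}. The sign in the
functional is the one that matches \eqref{eqevol} and the computations in
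\cite{BMN}. There $d$ is assumed Lipschitz only near the boundary, which is
equivalent because the boundary is connected. The field is also required to
extend to a neighbourhood with bounded divergence. The fields we construct are
uniformly Lipschitz on $\partial E(t)$, so they have such an extension, and our
convergence proof does not use one.
\end{rk}

\section{Flows at a fixed scale}\label{s:fixed}

\subsection{Local existence}

We use the following result \cite[Chapter 2, \S7, Theorem 1]{Fi}. If a
multifunction $\Phi$ on $\R^N$ is bounded and upper semicontinuous near $u_0$,
with nonempty compact convex values, then the problem $u'\in\Phi(u)$, $u(0)=u_0$,
has a Lipschitz solution for a short time. As usual, $\Sign s=\{s/|s|\}$ for
$s\ne0$ and $\Sign0=[-1,1]$.

\begin{prop}\label{p:exist}
Every polyrectangle $P$ is the initial datum of a variational flow made of
polyrectangles.
\end{prop}

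\begin{proof}
Cut the horizontal edges of $P$ wherever they cross an interface, and number the
pieces clockwise. The $i$--th piece goes from $(x_{i-1},y_i)$ to $(x_i,y_i)$. It
is joined to the next one by a vertical segment, which is either an edge $L_i$ of
$P$ or a {\em cut}, of initial length zero. Keep $x_i$ fixed for the cuts, and
for the edges of zero curvature which lie on an interface. Let the other
coordinates solve
\begin{equation}\label{f:syst}
\begin{cases}
|x_i-x_{i-1}|\,y_i'=\sigma_{i-1}-\sigma_i-\displaystyle\int_{x_{i-1}}^{x_i}\geps\,dx,
\qquad\sigma_i\in\Sign(y_i-y_{i+1}),\\[10pt]
-\nu_1(L_i)\,x_i'\in\dfrac{2\chi_{L_i}}{|y_i-y_{i+1}|}+G_\eps(x_i).
\end{cases}
\end{equation}
The admissible velocities form an affine image of a product of intervals, and the
quoted theorem gives a solution. For small $t$ it describes a polyrectangle
$E(t)$.

Let $v_i$ be the inward velocity of the $i$--th piece. On this piece define
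$n_2=\nu_2$, and define $n_1$ by
\begin{equation}\label{f:field}
n_1(x_{i-1})=\sigma_{i-1},\qquad\partial_xn_1=v_i-\geps.
\end{equation}
The first line of \eqref{f:syst} says that $n_1(x_i)=\sigma_i$. On the vertical
edges of $E(t)$ we have $\sigma_i=\nu_1$, and we interpolate $n$ linearly. Then
\eqref{f:law} holds; on the fixed vertical edges it reads $0\in[\alpha,\beta]$.

We check that $|n_1|\le1$. Since $n_1$ is affine on the part of a piece contained
in one strip, it suffices to look at an interface crossing the interior of a
piece. For small $t$ this occurs only if an end of the piece started on that
interface and moved away, uncovering a segment of length $O(t)$. Suppose this end
is a convex vertex. Then the adjacent vertical edge has nonnegative curvature and
has moved outward, so $\geps=\alpha$ on the uncovered segment. At this end
$n_1=1$ if it is the right end, and $n_1=-1$ if it is the left one. Hence
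$v_i-\geps$ has nonnegative integral over the piece, and $v_i\ge\alpha$. So $n_1$
is nondecreasing on the uncovered segment, with increment $O(t)$, and its value
at the interface lies in $[-1,1]$. At a concave vertex we get in the same way
$\geps=\beta\ge v_i$, and the same conclusion.

Finally, $y_i'=y_{i+1}'$ at almost every time at which $y_i=y_{i+1}$. Therefore,
for almost every $t$, the function $\kappa+\geps$ is constant on each edge of
$E(t)$. Its integral over the edge is the same for all competitors, so $n$ is the
minimizer by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Barriers}

In this subsection the exterior of a polyrectangle is also allowed as a
polyrectangle.

\begin{Definition}[Barrier]\label{d:barrier}
Let $F(t)$, $t\in[0,T]$, be polyrectangles, Lipschitz in $t$ for the distance
$D$, whose edges move in a $C^1$ way outside a finite set of times. Suppose that,
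for some $r_0>0$ and all $r\in(0,r_0)$, the set $[F(t)]_{-r}$ is the
polyrectangle obtained by moving the edges of $F(t)$ inward by $r$. We call $F$ a
{\em barrier} if, for each such $r$, the velocity $v_L$ of every edge $L$ of
$[F(t)]_{-r}$ satisfies the following conditions.
\begin{itemize}
\item[(B1)] For every segment $S\subseteq L$ of length $|S|>0$,
\[
v_L|S|\le2-2j(S)+\int_S\geps\,d\haus,
\]
where $j(S)$ is the number of endpoints of $S$ which are concave vertices.
\item[(B2)] $v_L\le\geps$ at every concave endpoint of $L$.
\end{itemize}
\end{Definition}

\begin{rk}\label{r:point}
Both conditions hold if $v_L\le k_L+\geps$ at every point of $L$. Indeed
$k_L|S|\le2$ in all cases, $k_L\le0$ if $L$ has a concave endpoint, and
$k_L|S|=-2$ if $j(S)=2$.
\end{rk}

\begin{prop}[Comparison]\label{p:comp}
Let $E$ be a flow and $F$ a barrier with $\overline{E(0)}\subseteq F(0)$. Then
$E(t)\subseteq F(t)$ as long as both are defined.
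\end{prop}

\begin{proof}
The function $\rho(t)=\dist(E(t),\R^2\setminus F(t))$ is locally Lipschitz and
$\rho(0)>0$. It stays positive if $\rho'\ge0$ almost everywhere on
$\{0<\rho<r_0\}$. Fix a time $t$ in this set at which \eqref{f:law} holds and
$\rho$ and the edges of $F$ are differentiable. For $s$ near $t$, let
$Q(s)=[F(s)]_{-\rho(s)}$. Then $E(s)\subseteq Q(s)$, so that
\begin{equation}\label{f:touch}
d(\cdot,s)\ge d_{Q(s)},
\end{equation}
with equality, for $s=t$, on the nonempty set $\partial E(t)\cap\partial Q(t)$.

Let $L$ be an edge of $Q(t)$ and $S$ a connected component of
$L\cap\partial E(t)$, possibly a point. The four orientations are treated alike,
so let $L$ have normal $(0,1)$ and $S=[p,q]\times\{0\}$. Travel along
$\partial E(t)$ with unit tangent $(\nu_2,-\nu_1)$, hence from $p$ to $q$ on $S$.
Suppose that $(p,0)$ is not a concave vertex of $Q(t)$. Then the curve reaches it
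from within $\{y\le0\}$ and, by maximality of $S$, the coordinate $y$ is not
constant on any arc ending there. Each such arc thus contains a set of positive
measure where $\nu_1<0$, and $n_1(p,0)=-1$ by continuity. Likewise $n_1(q,0)=1$,
unless $(q,0)$ is a concave vertex. In particular, $S$ can be a point only if it
is a concave vertex.

\smallskip
\noindent{\em Case 1: some $S$ has positive length.} By \eqref{f:touch},
$\partial_td=v_L+\rho'$ almost everywhere on $S$. Integrating \eqref{f:law} we get
\[
(v_L+\rho')|S|\ge n_1(q,0)-n_1(p,0)+\int_S\geps\,d\haus
\ge2-2j(S)+\int_S\geps\,d\haus,
\]
and $\rho'(t)\ge0$ by (B1).

\smallskip
\noindent{\em Case 2: every $S$ is a point.} Call a point of $\partial E(t)$
{\em flat} if it is interior to a horizontal or vertical segment contained in
$\partial E(t)$. A point where $|n_i|<1$ is flat, because $\nu_i=0$ nearby. So on
the non--flat points $n$ takes at most four values, and $\kappa=0$ almost
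everywhere. Hence the set $B_t$ of non--flat points at which $\partial_td$ does
not exist, or is less than $\geps$, is $\haus$--null.

A contact point $\xi$ is now a concave vertex of $Q(t)$, between two edges $L$
and $L'$. It is not flat, for otherwise we would be in Case 1. Near $\xi$, the
function $d_{Q(s)}$ is the minimum of the signed distances from the lines
carrying $L$ and $L'$. If $\xi\notin B_t$, taking left derivatives in
\eqref{f:touch} gives
\[
\geps(\xi)\le\partial_td(\xi,t)\le\max\{v_L,v_{L'}\}+\rho'(t),
\]
and $\rho'(t)\ge0$ by (B2).

\smallskip
To avoid $B_t$, replace $F$ by the barrier $F+(0,c)$, with $c$ small. The
corresponding distance $\rho_c(t)$ is continuous in $(c,t)$, and a vertex of
$Q(t)$ has the form $\xi_0(t)+(0,c)+\rho_c(t)w$, where $\xi_0(t)$ is a vertex of
$F(t)$ and $w\in\{\pm1\}^2$. Projecting along $w$, we see that for almost every
$t$ this point lies in $B_t$ only for a null set of $c$. The set
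$\{(\xi,t):\xi\in B_t\}$ is Borel, being defined in terms of $d$ alone. By
Fubini's theorem, for almost every $c$ the vertices avoid $B_t$ at almost every
time. For such $c$ we obtain $E(t)\subseteq F(t)+(0,c)$, and we let $c\to0$.
\end{proof}

\section{Effective motion as $\eps\to0$}\label{s:eff}

\subsection{The limit law}

Write $\langle f\rangle=(\int_0^1 1/f)^{-1}$ for the harmonic mean, and set
\[
H(k)=
\begin{cases}
0&\text{if }-\beta\le k\le-\alpha,\\[2pt]
\langle k+g\rangle=k+m-\dfrac{b^2}{k+m}&\text{otherwise.}
\end{cases}
\]
The function $H$ is nondecreasing and $2$--Lipschitz. The {\em effective
evolution} $E(t)$ of a polyrectangle $E_0$ moves each edge with velocity
\begin{equation}\label{f:eff}
v_L=
\begin{cases}
k_L+m&\text{if $L$ is horizontal,}\\
H(k_L)&\text{if $L$ is vertical.}
\end{cases}
\end{equation}
Thus a vertical edge moves only if $\chi_L=1$ and $\ell<-2/\alpha$, or
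$\chi_L=-1$ and $\ell<2/\beta$. This system of ODEs is locally Lipschitz, and we
solve it as long as the lengths are positive and the polygon is simple. If some
edges vanish at a time $t_0$, and $E(t)$ converges for $D$ to a polyrectangle
$E(t_0)$, we {\em restart} from $E(t_0)$. Each restart lowers the number of
edges, so there are finitely many. We denote by $[0,T)$ the maximal interval
obtained in this way.

\begin{teor}[Effective motion of polyrectangles]\label{t:main}
Let $E_0$ and $E_0^\eps$ be polyrectangles with $D(E_0^\eps,E_0)\to0$ as
$\eps\to0$. Let $E(t)$, $t\in[0,T)$, be the effective evolution of $E_0$, and let
$0<T'<T$.
\begin{itemize}
\item[(i)] For every $\eps$ there is a variational flow with forcing term $\geps$
starting from $E_0^\eps$.
\item[(ii)] For every choice of flows $E^\eps(t)$, $t\in[0,T_\eps)$, starting
from $E_0^\eps$, variational or not,
\[
\lim_{\eps\to0}\ \sup_{0\le t<\min\{T_\eps,T'\}}D\bigl(E^\eps(t),E(t)\bigr)=0.
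\]
\item[(iii)] Assume that the curvatures of the edges of $E_0^\eps$ are bounded
independently of $\eps$, and that no curved edge of $E(t)$ vanishes in $[0,T']$.
Then, for small $\eps$, the flow in {\rm(i)} can be taken to be defined on
$[0,T')$.
\end{itemize}
\end{teor}

Part (i) is Proposition \ref{p:exist}. The first assumption in (iii) holds, for
instance, if $E_0^\eps$ is obtained by displacing the edges of $E_0$. When $E_0$
and $E_0^\eps$ are rectangles, both assumptions are automatic and $D$ is
equivalent to the Hausdorff distance $d_H$. We then recover
\cite[Theorem 4.1]{BMN}: the limit side lengths solve $\ell_1'=-2H(2/\ell_2)$ and
$\ell_2'=-4/\ell_1-(\alpha+\beta)$.

\begin{rk}[Hausdorff closeness]\label{r:haus}
The hypothesis in \cite{BMN} is written $d_H(E_0^\eps,E_0)<\eps$. It has to be
understood as controlling the complements as well. To see this, take a rectangle
$E_0$ of height greater than $2-2/\alpha$. Move its vertical sides to the nearest
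interfaces having an $\alpha$--strip on the inner side, and remove the
$\beta$--strips down to depth $1$ from the top. The resulting comb satisfies
$d_H(E_0^\eps,E_0)<\eps$. It has a variational flow in which the vertical edges
are at rest, $n_1+\Gamma$ is affine on each horizontal edge, and the teeth descend
with velocity $4/\eps+\alpha$. At time $\eps/10$ its height has dropped by
$2/5+o(1)$, so (ii) fails, even with $d_H$ in place of $D$.
\end{rk}

\begin{rk}[Time of existence]\label{r:neck}
Part (iii) is false for arbitrary $E_0^\eps$. Let $E_0^\eps$ have an appendage,
contained in one $\beta$--strip, which ends with two squares of side $\eps/10$
overlapping at a corner in a square of side $\eps^3$. The four edges at this neck
have zero curvature. Apply Proposition \ref{p:comp} with a barrier in which they
have velocity $\beta$, while the other edges move outward at a speed of order
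$1/\eps$. It shows that the neck of any flow closes in a time $O(\eps^3)$.
Comparison of the complements with shrinking squares shows that both squares
survive longer. So the boundary ceases to be a Jordan curve, and
$T_\eps=O(\eps^3)$.
\end{rk}

\subsection{Convergence}

The following corrector will be applied to each vertical edge separately.

\begin{lemma}\label{l:corr}
Let $z\in C^1([0,T'])$ and $k\in C([0,T'])$ satisfy $-z'<H(k)$. Then there is
$\eta>0$ such that, for small $\eps$, some $Z\in C^1([0,T'])$ satisfies
$|Z-z|\le\eps$ and
\[
-Z'(t)\le k(t)+\geps(x)-\eta\qquad\text{whenever }|x-Z(t)|\le\eta\eps.
\]
If $k\le0$, we can also require $Z'\ge\eta$.
\end{lemma}

\begin{proof}
Fix $t$. Since $H$ is continuous and constant on $[-\beta,-\alpha]$, there is
$k_0\le k(t)$ outside this interval with $-z'(t)<\langle k_0+g\rangle$. The
inequality persists if $g$ is replaced by a smooth periodic function $f$ with
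$\alpha\le f\le g$, close to $g$ in $L^1$. Then
$\psi=\langle k_0+f\rangle/(k_0+f)$ is positive, $1$--periodic, has mean $1$, and
\begin{equation}\label{f:cell}
-z'(t)<\psi(s)\bigl(k(t)+g(s)\bigr)\qquad\text{for all }s.
\end{equation}
The same $\psi$ works at nearby times, and all these conditions are convex in
$\psi$. A partition of unity in $t$ therefore gives a smooth $\psi(s,t)$
satisfying them on the whole of $[0,T']$. Define $Z$ by
\[
\eps\int_0^{Z(t)/\eps}\psi(s,t)\,ds=z(t).
\]
As $\psi$ has mean $1$ and $\partial_t\psi$ has mean $0$, we get $|Z-z|\le\eps$
and $Z'=z'/\psi(Z/\eps,t)+O(\eps)$. The function $k(t)+g(s')+z'(t)/\psi(s,t)$ is
lower semicontinuous and periodic, and by \eqref{f:cell} it is positive for
$s'=s$. By compactness it is at least $2\eta$ for $|s'-s|\le\eta$, if $\eta$ is
small. This proves the inequality. If $k\le0$, then $z'>-H(k)\ge0$, which gives
the last assertion.
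\end{proof}

Part (ii) of the theorem is contained in the next statement.

\begin{prop}\label{p:stab}
Let $E(t)$, $t\in[0,T)$, be an effective evolution, and let $T'<T$. For every
$\omega>0$ there is $\delta>0$ such that, if $\eps<\delta$, every flow with
$D(E^\eps(0),E(0))<\delta$ satisfies $D(E^\eps(t),E(t))<\omega$ at all times
$t\le T'$ at which it is defined.
\end{prop}

\begin{proof}
In the first three steps we assume that there is no restart in $(0,T']$.

\smallskip
\noindent{\em Step 1: construction of the barrier.} For small $R>0$, the
curvatures of the edges of $[E(t)]_R$ differ from those of $E(t)$ by at most
$CR$, with $C$ independent of $t\le T'$. Let $\theta>0$ be small, and put
$A=2C+1$, $R(t)=2\theta e^{At}$ and $P(t)=[E(t)]_{R(t)}$. The velocities of $P$
are those of $E$ decreased by $AR$. Since $H$ is $2$--Lipschitz, the edges of
$P(t)$ satisfy
\begin{equation}\label{f:strict}
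v_L\le k_L+m-2\theta\quad\text{($L$ horizontal)},\qquad
v_L<H(k_L)\quad\text{($L$ vertical)}.
\end{equation}

A vertical edge of $P(t)$ lies on a line $\{\nu_1x=z(t)\}$. Move it to
$\{\nu_1x=Z(t)\}$, where $Z$ is given by Lemma \ref{l:corr} with $k=k_L$ (recall
that $g$ is even). We use the same $\eta$ for all edges, and we decrease it so
that $\eta\le1/4$ and $4b\eta\le\theta$.

Next consider a concave vertex $(X(t),Y(t))$ of the resulting set. After
reflections in the axes, the complement is $\{x\ge X,\ y\ge Y\}$ near the vertex.
The vertical edge ending there has $k_L\le0$, so $X'\ge\eta$. Let $q(t)$ be the
first point of $\eps(\Z+\frac14+\eta)$ strictly to the right of $X(t)$. It lies
in a $\beta$--strip, at distance $\eta\eps$ from the left end. Add to the set the
{\em block}
\[
[X,q)\times[Y,Y+h),\qquad h=K(X-q+\eps)\in[0,K\eps),
\]
where $K>0$ is independent of $\eps$ and so large that $-Y'-K\eta\le\alpha$. Let
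$F(t)$ be the set obtained by adding a block at every concave vertex. At each of
the finitely many jumps of $q$, the old block has zero width and the new one has
zero height. Hence $F(t)$ is Lipschitz in $t$. For small $\eps$,
\begin{equation}\label{f:sandwich}
[E(t)]_\theta\subseteq F(t)\subseteq[E(t)]_{3\theta e^{AT'}}.
\end{equation}

\smallskip
\noindent{\em Step 2: $F$ is a barrier for small $\eps$.} Take $r_0=\eta\eps$ and
$0<r<r_0$. Near each block, passing to $[F(t)]_{-r}$ just translates the boundary
diagonally. The edges of $[F(t)]_{-r}$ are the tops and the sides of the blocks,
which have zero curvature, and long edges, whose lengths and curvatures differ
from those in $P(t)$ by $O(\eps)$.

The top of a block has velocity $-Y'-KX'\le\alpha$. Its side is at rest inside a
$\beta$--strip. A long vertical edge satisfies $v_L\le k_L+\geps$ by Lemma
\ref{l:corr}. Remark \ref{r:point} applies to all these edges.

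A long horizontal edge $L$ satisfies $v_L\le k_L+m-\theta$ by \eqref{f:strict}.
If it has a concave endpoint, then $v_L<m$ while $\geps=\beta$ at that point,
which gives (B2). For (B1) it suffices to prove that
\begin{equation}\label{f:check}
(k_L-\theta)|S|\le2-2j(S)+\int_S(\geps-m)\,dx.
\end{equation}
The integral is an increment of $\Gamma$, so it is at least $-2\gamma=-b\eps/2$.
The left--hand side is at most $\max\{0,2-\theta\ell\}$ if $j(S)=0$, and it equals
$-2-\theta\ell$ if $j(S)=2$. In both cases \eqref{f:check} holds for small
$\eps$. If $j(S)=1$, then $k_L\le0$ and, in the coordinates of Step 1, the left
end of $S$ is $q-r$. This point lies to the right of a minimum of $\Gamma$, at
distance less than $\eta\eps$. So the integral is at least $-b\eta\eps$, and it
is positive if $|S|\le\eps/4$. It is therefore at least
$-4b\eta|S|\ge-\theta|S|$, and \eqref{f:check} follows.

\smallskip
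\noindent{\em Step 3: the two inclusions.} By Proposition \ref{p:comp} and
\eqref{f:sandwich}, if $D(E^\eps(0),E(0))<\theta$ and $\eps$ is small, then
$E^\eps(t)\subseteq[E(t)]_{3\theta e^{AT'}}$. We have not used that the sets are
bounded. Passing to the exteriors changes the signs of $d$, $n$, the curvatures
and the velocities. It turns \eqref{f:law} and \eqref{f:eff} into the same laws
for the pair $(-\beta,-\alpha)$, up to a horizontal translation of the flow by
$\eps/2$. Hence we also have $[E(t)]_{-4\theta e^{AT'}}\subseteq E^\eps(t)$, if
$D(E^\eps(0),E(0))<\theta/2$ and $\eps$ is small. It remains to choose
$4\theta e^{AT'}<\omega$.

\smallskip
\noindent{\em Step 4: restarts.} We use induction on the number of restarts in
$(0,T']$. Let $t_0$ be the first one. For small $s_0\in(0,t_0)$, the proposition
holds for $E(t_0+\cdot)$ on $[0,T'-t_0+s_0]$. Let $\delta_1<\omega$ be a constant
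which it provides for $\omega/2$. Choose $s\in(0,s_0)$ such that
$D(E(t),E(t+s))<\delta_1/2$ for all $t\le T'$. By Step 3, if $\delta<\delta_1$ is
small, then $D(E^\eps(t),E(t))<\delta_1/2$ for $t\le t_0-s$. If the flow reaches
the time $t_0-s$, we thus have $D(E^\eps(t_0-s),E(t_0))<\delta_1$. The inductive
hypothesis gives $D(E^\eps(t),E(t+s))<\omega/2$ for $t_0-s\le t\le T'$, and so
$D(E^\eps(t),E(t))<\omega$.
\end{proof}

\subsection{The time of existence}

We now prove (iii). The flow of Proposition \ref{p:exist} will be continued by
showing that its curved edges stay long and that its boundary stays simple.

Call a vertical edge {\em pinned} if it has zero curvature and
$\Gamma=-\gamma\nu_1$ on it, that is, if it lies on an interface with an
$\alpha$--strip on its inner side. The other vertical edges are {\em free}. A cut
is {\em open} when it has positive length.

\begin{lemma}\label{l:cuts}
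Let $\gamma<1$. In the flow of Proposition \ref{p:exist}, for small $t$, every
open cut in a horizontal edge $L$ of $P$ is a pinned edge. Its abscissa is within
$2\eps$ of that of a free edge with the same normal, located at an end of $L$.
\end{lemma}

\begin{proof}
A cut which is open has been growing, with the same normal, on a set of earlier
times of positive measure. Consider almost any such time. After reflections, $L$
has normal $(0,1)$ and the cut, at $x_i$, has normal $(1,0)$. By \eqref{f:field},
the function $N=n_1+\Gamma$ is affine on each horizontal edge, with slope equal
to its velocity minus $m$. Hence
\[
0<(y_i-y_{i+1})'=N'(x_i+)-N'(x_i-).
\]
So $N>N(x_i)=1+\Gamma(x_i)$ along one of the two horizontal edges adjacent to the
cut, up to and including its other end $x^*$. Since $n_1\le1$, we have
$\Gamma>\Gamma(x_i)$ there. It follows that $\Gamma(x_i)=-\gamma$, so the cut is
pinned, and that $|x^*-x_i|<\eps$. Moreover $N(x^*)>1-\gamma>-1+\gamma$ excludes
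$n_1(x^*)=-1$. The vertical edge at $x^*$ thus has normal $(1,0)$, and it is free
because $\Gamma(x^*)>-\gamma$. As all open cuts are pinned, this edge is at an
end of $L$. For small $t$ it has moved by less than $\eps$ since then.
\end{proof}

\begin{lemma}\label{l:simple}
For every $\lambda>0$ there is $\omega_0>0$ with the following property. Let $P$
be a polyrectangle whose curved edges are longer than $\lambda$, with
$D(P,E(t))<\omega_0$ for some $t\le T'$. Then two points at distance $s$ along
$\partial P$ are at distance at least $\min\{s/2,\omega_0\}$ in the plane.
\end{lemma}

\begin{proof}
An arc of length at most $\lambda$ contains no curved edge, so both coordinates
are monotone on it. Its arclength parametrization is then an isometry for the
norm $|x|+|y|$. This settles the case $s\le\lambda$.

If the lemma fails, there are such polyrectangles $P_j$, of perimeter $p_j$,
converging to some $E(t)$, of perimeter $p$, and periodic arclength
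parametrizations $c_j$ of $\partial P_j$ with $c_j(s_j)-c_j(0)\to0$ and
$\lambda\le s_j\le p_j/2$. Any locally uniform limit of translates of the $c_j$
is a local isometry into $\partial E(t)$, and hence an arclength parametrization
of it. Let $\phi_j$ be a continuous polar angle of $c_j$ about a fixed point of
$E(t)$. By Ascoli's theorem, $|\phi_j(s+p)-\phi_j(s)|\to2\pi$ uniformly in $s$.
For large $j$ the curve $c_j$ winds once around that point in each period, so the
mean of $\phi_j(\cdot+p)-\phi_j$ is $\pm2\pi p/p_j$. Therefore $p_j\to p$. A limit
$c$ of the $c_j$ then satisfies $c(s)=c(0)$ for some $s\in[\lambda,p/2]$, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(iii)}]
The velocities of $E$ are bounded on $[0,T']$. So there are $C$--Lipschitz
functions $z_1,\dots,z_I$ on $[0,T']$ whose values at time $t$ include the
coordinates of the vertices of $E(t)$ and their opposites. Let
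$\mu=\max\{-\alpha,\beta\}$. Choose $\lambda>0$ such that the curved edges of all
the $E_0^\eps$ are longer than $3\lambda$ and $2/(3\lambda)\ge C+\mu+1$. Put
$M=2/\lambda+\mu$, and fix $\omega\in(0,\omega_0)$ with $2MI\omega<\lambda/4$. Let
$\eps$ be so small that $\gamma<1$, $4\eps<\lambda/4$, and every flow from
$E_0^\eps$ satisfies
\begin{equation}\label{f:close}
D(E^\eps(t),E(t))<\omega
\end{equation}
for $t\le T'$, as long as it exists. This is possible by Proposition \ref{p:stab}.

We attach to each curved edge $L$ of a polyrectangle a length $\ell^*$ which will
not jump when $L$ breaks. If $L$ is vertical, $\ell^*=\ell$. If
$L=[p,q]\times\{y\}$, let $p^*\le p$ and $q^*\ge q$ be the abscissae of the first
free edges met along the boundary on leaving $L$ through its left and right ends,
and set
\[
\ell^*=\min\{q,q^*-2\eps\}-\max\{p,p^*+2\eps\}.
\]
Let $z_L$ be the value of $\chi_L\,\xi\cdot\nu$ on $L$, and let $\Theta$ be the
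truncation to $[-\omega,\omega]$. At time $t$ define
\[
\Lambda_L=\ell^*+2M\sum_{i=1}^I\Theta\bigl(z_i(t)-z_L\bigr),
\qquad\text{so that}\qquad|\Lambda_L-\ell|<\frac\lambda2.
\]
The sum exploits the fact that a short curved edge moves fast, and yet has to
stay near $\partial E(t)$. Call a polyrectangle {\em good} at time $t$ if it has
no more free edges than $E_0^\eps$, and $\Lambda_L\ge2\lambda$ for all its curved
edges. The set $E_0^\eps$ is good at time $0$.

\smallskip
\noindent{\em Step 1: a good set stays good for a short time.} Suppose that a
flow from $E_0^\eps$ has reached a good set at a time $\tau\in[0,T')$, and
continue it by Proposition \ref{p:exist}. By Lemma \ref{l:cuts}, for a short time
the free edges remain the same. A horizontal edge of zero curvature becomes a
monotone staircase. A curved horizontal edge breaks only within $2\eps$ of its
free ends, and gives rise to exactly one curved edge. Thus the curved edges
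persist, and each $\ell^*$ is Lipschitz, with derivative bounded by twice the
largest speed of an edge. By continuity of $\Lambda_L$, the curved edges remain
longer than $\lambda$. Averaging \eqref{f:law} over an edge gives
$|v_L-k_L|\le\mu$. So all speeds are at most $M$, and $(\ell^*)'\ge-2M$.

Suppose that $\Lambda_L<2\lambda$. Then $\ell<3\lambda$, and
$z_L'=-\chi_Lv_L\le-C-1$. Hence every $z_i-z_L$ increases at rate at least $1$.
Since $\ell>2I\omega$, the coordinate along $L$ of some point of $L$ differs from
every $z_i$ by at least $\omega$. By \eqref{f:close}, this point is at distance
less than $\omega$ from an edge of $E(t)$, which must be parallel to $L$. So
$|z_i-z_L|<\omega$ for some $i$. We conclude that $\Lambda_L'\ge-2M+2M=0$ almost
everywhere on $\{\Lambda_L<2\lambda\}$, and the bound $\Lambda_L\ge2\lambda$ is
preserved.

\smallskip
\noindent{\em Step 2: continuation.} Consider the variational flows from
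$E_0^\eps$, on intervals $[0,\tau)$ with $\tau\le T'$, which are $M$--Lipschitz
for $D$ and consist of good polyrectangles. By Step 1 and Zorn's lemma there is a
maximal one. Suppose that its final time is $\tau<T'$.

Between two consecutive free edges the coordinate $x$ is monotone along the
boundary, so each interface carries at most one pinned edge of that arc. The
number of edges of $E^\eps(t)$ is therefore bounded. Take $t_j\uparrow\tau$ such
that the sets $P_j=E^\eps(t_j)$ have the same number of vertices, and these
converge. By \eqref{f:close} and Lemma \ref{l:simple} the limit polygon is simple.
It bounds a polyrectangle $P$, which is the limit of $E^\eps(t)$ as
$t\uparrow\tau$.

We check that $P$ is good, passing to subsequences when needed. On a curved edge
$L$ of $P$, one coordinate has a local extremum along the boundary. Taking the
corresponding extremum on $\partial P_j$, we find curved edges $L_j$ converging to
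a segment of $L$, with $z_{L_j}\to z_L$. Every free edge of $P$ contains a limit
of free edges of $P_j$: we have just seen this if it is curved, and otherwise it
holds because $\Gamma\ne-\gamma\nu_1$ is an open condition. So the number of free
edges does not increase in the limit. For the same reason, if $L$ is horizontal,
the limit of the intervals $[p^*,q^*]$ attached to $L_j$ is contained in the one
attached to $L$. Hence $\Lambda_L\ge\liminf_j\Lambda_{L_j}\ge2\lambda$.

By Step 1 the flow extends beyond $\tau$, against maximality. Therefore
$\tau=T'$. Along this flow $|\kappa|\le M+\mu$, so by Lemma \ref{l:simple} its
Cahn--Hoffman fields are uniformly Lipschitz.
\end{proof}

\end{document}
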